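\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[T1]{fontenc}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{conjecture}{Conjecture}

\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Random trees decompose almost complete graphs]
{A short proof that random trees decompose almost complete graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ringel conjectured that $K_{2m+1}$ can be decomposed into copies of any
given tree with $m$ edges. An approximate version due to Llad\'o says that,
when $2m+1$ is a prime, a random tree with $m$ edges asymptotically almost
surely decomposes the blow--up $K_{2m+1}(r)$ for every $r\ge 2$. We give a
short proof of this theorem. We find a rainbow map of the tree which is at
most two--to--one and has a tripartite image. The decomposition is then given
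by one explicit formula, valid for all $r$. The same formula yields the
decomposition of $K_{6m+5}$ minus an edge by a random tree with $m+1$ edges.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A graph $H$ {\it decomposes} a graph $G$ if the edges of $G$ can be
partitioned into copies of $H$. In 1963 Ringel proposed the following.

\begin{conjecture}[Ringel \cite{ringel}]
If $T$ is a tree with $m$ edges, then $T$ decomposes $K_{2m+1}$.
\end{conjecture}

K\'ezdy \cite{kezdy} used the polynomial method to settle the case of stunted
trees with $2m+1$ a prime. For all sufficiently large $m$ the conjecture was
proved by Montgomery, Pokrovskiy and Sudakov \cite{mps} and by Keevash and
Staden \cite{ks}, in both cases by long probabilistic arguments. A proof for
all $m$ is claimed in the preprint \cite{ccg}.

Approximate versions had been obtained earlier for random trees. Here a
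{\it random tree} with $m$ edges is drawn from the uniform distribution on
isomorphism classes of such trees, and a property holds {\it asymptotically
almost surely} (a.a.s.) if its probability tends to $1$ as $m\to\infty$.
Drmota and Llad\'o \cite{dl} proved that a random tree a.a.s.\ decomposes
$K_{2m,2m}$. Write $K_n(r)$ for the complete multipartite graph with $n$ parts
of size $r$. The purpose of this paper is to give a simple proof of the main
theorem of \cite{llado}.

\begin{theorem}[Llad\'o \cite{llado}]\label{thm:main}
Let $m$ range over the integers for which $p=2m+1$ is a prime. Then a.a.s.\ a
random tree with $m$ edges decomposes $K_{2m+1}(r)$ for all $r\ge 2$.
\end{theorem}

We also recover the applications given in \cite{llado}. In both of them
$2m+1$ is a prime.

\begin{corollary}\label{cor:matching}
A random tree with $m$ edges a.a.s.\ decomposes $K_{4m+2}$ minus a perfect
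matching.
\end{corollary}

\begin{corollary}\label{cor:odd}
Let $r\ge 3$ be odd and $q=(r+1)/2$. A random tree with $m+1$ edges a.a.s.\
decomposes the graph obtained from $K_{r(2m+1)+q}$ by deleting the edges of a
$K_q$. For $r=3$ this graph is $K_{6m+5}$ minus an edge.
\end{corollary}

Theorem \ref{thm:main} can now be deduced from \cite{mps} or \cite{ks}, even
without primality, but we use none of the results above. We quote only Alon's
Combinatorial Nullstellensatz and the classical enumeration of trees by
P\'olya and Otter.

We keep the general plan of \cite{llado}: map the tree to $K_p$ by the
polynomial method, let some leaves collide with other vertices, and separate
them in the blow--up. In \cite{llado} the separation takes most of the work.
The map is lifted to $r^2$ subgraphs, their edges are redistributed at each
collision by repeated use of Hall's theorem, and the subgraphs are then
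reconnected. Our observation is that none of this is needed if the image of
the tree is tripartite, and that one simple restriction on the collisions
makes it so. The argument applies to every tree in which at least half of the
internal vertices are adjacent to a leaf. We check directly that almost all
trees are of this kind; this takes the place of the results on the number of
leaves \cite{rs,dg} which are quoted in \cite{llado}.

Section \ref{sec:rainbow} constructs the map to $K_p$, and Section
\ref{sec:dec} turns it into a decomposition of $K_p(r)$. Random trees appear
only in Section \ref{sec:proofs}, where Theorem \ref{thm:main} and its
corollaries are proved.

\section{Rainbow embeddings}\label{sec:rainbow}

From now on $p=2m+1\ge 5$ is a prime. We take $\Z_p$ as the vertex set of
$K_p$ and give the edge $vw$ the {\it color} $\{v-w,w-v\}$, so that there are
$m$ colors. A {\it rainbow map} of a tree $T$ is a map $f:V(T)\to\Z_p$ which
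sends the edges of $T$ to edges of $K_p$ with pairwise distinct colors. These
edges form a graph denoted by $f(T)$. A {\it rainbow embedding} is an
injective rainbow map.

We place the leaves of a tree with the help of the following theorem.

\begin{theorem}[Combinatorial Nullstellensatz \cite{alon1}]\label{thm:cn}
Let $P(y_1,\ldots,y_h)$ be a polynomial of degree $e_1+\cdots+e_h$ over a
field $F$ in which $y_1^{e_1}\cdots y_h^{e_h}$ has a nonzero coefficient. If
$A_i\subseteq F$ and $|A_i|>e_i$ for each $i$, then $P$ is nonzero at some
point of $A_1\times\cdots\times A_h$.
\end{theorem}

The next lemma is a signed variant of Alon's theorem on distinct sums
\cite{alon2}; see Sun \cite{sun} for other variants. Differences of squares
are used in the same way to separate colors in \cite{kezdy,llado}.

\begin{lemma}\label{lem:sums}
Let $a_1,\ldots,a_h\in\Z_p$, not necessarily distinct, and let
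$A_1,\ldots,A_h\subseteq\Z_p$ satisfy $|A_i|\ge h+i-1$. Then there are
$d_i\in A_i$ such that
$$
d_i\neq\pm d_j\quad\text{and}\quad a_i+d_i\neq a_j+d_j
\qquad\text{whenever } i\neq j.
$$
\end{lemma}

\begin{proof}
We need a point of $A_1\times\cdots\times A_h$ at which
$$
P=\prod_{1\le i<j\le h}(y_j^2-y_i^2)(a_j+y_j-a_i-y_i)
$$
is nonzero. The degree of $P$ is $3\binom h2=\sum_i(h+i-2)$, and its terms of
this degree form a product of two Vandermonde determinants,
$$
\sum_{\sigma,\pi\in \mathrm{Sym}(h)}\sgn(\sigma)\sgn(\pi)
\prod_{i=1}^h y_i^{2\sigma(i)+\pi(i)-3}.
$$
A pair $(\sigma,\pi)$ contributes to $\prod_i y_i^{h+i-2}$ precisely when
$$
2\sigma(i)+\pi(i)=h+i+1\qquad\text{for all } i.
$$
The only solution is $\sigma(i)=i$, $\pi(i)=h+1-i$. Indeed, suppose that these
values are forced for all $i>j$. Then the index $i$ with $\sigma(i)=j$
satisfies $i\le j$ and $\pi(i)\ge h+1-j$, and its equation forces equality in
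both. Hence the coefficient of $\prod_i y_i^{h+i-2}$ is $\pm1$, and Theorem
\ref{thm:cn} applies.
\end{proof}

A vertex of a tree is {\it internal} if it is not a leaf. A {\it support
vertex} is an internal vertex adjacent to a leaf.

\begin{lemma}\label{lem:map}
Let $T$ be a tree with $m$ edges, $k$ internal vertices and $s$ support
vertices, where $k\le 2s+2$. Let $L$ consist of one leaf adjacent to each
support vertex. Then $T$ has a rainbow map $f$ such that $f$ is injective on
$L$ and on $V(T)\setminus L$, and $f(T)$ is tripartite.
\end{lemma}

\begin{proof}
The internal vertices induce a tree $T_0$. Order them as $x_1,\ldots,x_k$ so
that each $x_j$ with $j>1$ has exactly one earlier neighbor. We define $f$ in
three steps. At any moment, call $d\in\Z_p\setminus\{0\}$ {\it free} if the
color $\{d,-d\}$ has not been used. The number of free elements is twice the
number of edges still to be placed.

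\smallskip
{\bf Step 1.} {\it The internal vertices.}
Set $f(x_1)=0$ and place $x_2,\ldots,x_k$ in turn. When we reach $x_j$ there
are at least $2(s+1)\ge k$ free elements, and only $j-1<k$ points are
occupied. So we can add a free element to the image of the earlier neighbor of
$x_j$ and obtain an unoccupied point, which we take as $f(x_j)$.

\smallskip
{\bf Step 2.} {\it The leaves outside $L$.}
Suppose that there are $h$ of them, and let $a_i$ be the image of the neighbor
of the $i$-th one. Let $A_i$ be the set of free $d$ such that $a_i+d$ is not a
vertex of $f(T_0)$. As $f(T_0)$ has $k-1$ vertices other than $a_i$,
$$
|A_i|\ge 2(h+s)-(k-1)\ge 2h-1.
$$
Apply Lemma \ref{lem:sums} and send the $i$-th leaf to $a_i+d_i$. We now have
a rainbow embedding of $T-L$.

\smallskip
{\bf Step 3.} {\it The leaves in $L$.}
Let $z_1,\ldots,z_s$ be the support vertices, in the order in which they occur
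in $x_1,\ldots,x_k$. We allow the leaf of $z_i$ to land on a vertex of
$f(T-L)$, but not on the image of a later support vertex. Thus we let $B_i$ be
the set of free $d$ such that
$$
f(z_i)+d\notin\{f(z_{i+1}),\ldots,f(z_s)\}.
$$
Then $|B_i|\ge 2s-(s-i)=s+i$. Apply Lemma \ref{lem:sums} to the points
$f(z_i)$ and the sets $B_i$, and send the leaf of $z_i$ to $f(z_i)+d_i$. This
completes a rainbow map of $T$ which is injective on $L$ and on
$V(T)\setminus L$.

\smallskip
To see that $f(T)$ is tripartite, list its vertices beginning with
$f(x_1),\ldots,f(x_k)$. It suffices to show that each vertex has at most two
earlier neighbors, since the vertices can then be put greedily into three
independent sets.

A vertex outside $f(T_0)$ is the image of one or two leaves, so it has degree
at most two. Now let $v=f(x_j)$. Step 1 gives $v$ at most one earlier neighbor
and Step 2 gives it none. Step 3 creates at most two edges at $v$: one if
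$x_j$ is a support vertex, and one if the leaf of some $z_i$ lands on $v$. If
both occur, then $z_i$ comes after $x_j$ by the definition of $B_i$, so the
second edge joins $v$ to a later vertex. Hence Step 3 gives $v$ at most one
earlier neighbor.
\end{proof}

\section{The decomposition}\label{sec:dec}

We take $\Z_p\times\Z_r$ as the vertex set of $K_p(r)$, two vertices being
adjacent when their first coordinates differ. The decomposition combines two
classical devices: cyclic translation \cite{rosa} in the first coordinate, and
the Latin square given by addition in $\Z_r$ in the second.

\begin{lemma}\label{lem:lift}
Let $T$ be a tree with $m$ edges and $L\subseteq V(T)$. Suppose that $T$ has a
rainbow map $f$ such that $f$ is injective on $L$ and on $V(T)\setminus L$,
and $f(T)$ is tripartite. Then $T$ decomposes $K_p(r)$ for every $r\ge2$.
\end{lemma}

\begin{proof}
For $x\in V(T)$ let $\lambda_x(a,b)$ be $a$, $b$ or $a+b$, according as $f(x)$
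lies in the first, second or third part of $f(T)$. Put $\varepsilon_x=1$ if
$x\in L$ and $\varepsilon_x=0$ otherwise. For $t\in\Z_p$ and $a,b\in\Z_r$
define
\begin{equation}\label{eq:copies}
f_{t,a,b}(x)=\bigl(f(x)+t,\ \lambda_x(a,b)+\varepsilon_x\bigr).
\end{equation}
If $x\neq y$ and $f(x)=f(y)$, then $\lambda_x=\lambda_y$ and
$\varepsilon_x\neq\varepsilon_y$ in $\Z_r$. So each $f_{t,a,b}$ is injective
and gives a copy of $T$ in $K_p(r)$.

Consider an edge of $K_p(r)$. Its projection to $K_p$ has the color of
$f(x)f(y)$ for exactly one edge $xy$ of $T$. Since $p$ is odd, there is
exactly one way to name its ends $(v,i)$ and $(w,j)$ so that $w-v=f(y)-f(x)$.
The edge belongs to the copy given by $f_{t,a,b}$ if and only if
$$
t=v-f(x),\qquad \lambda_x(a,b)=i-\varepsilon_x,\qquad
\lambda_y(a,b)=j-\varepsilon_y.
$$
Here $\lambda_x\neq\lambda_y$, and the values of any two of $a$, $b$, $a+b$
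can be prescribed arbitrarily and determine $(a,b)$. Thus every edge lies in
exactly one copy.
\end{proof}

\section{Proofs of the results}\label{sec:proofs}

It remains to show that Lemma \ref{lem:map} applies to almost all trees. Below
$\tau$ runs over the unlabelled rooted trees, and $|\tau|$ is the number of
vertices of $\tau$.

\begin{theorem}[P\'olya \cite{polya}, Otter \cite{otter}]\label{thm:otter}
The series $R(x)=\sum_\tau x^{|\tau|}$ has radius of convergence
$\rho=0.338\ldots$ and satisfies
$$
R(\rho)=\rho\exp\Bigl(\sum_{i\ge1}R(\rho^i)/i\Bigr)=1.
$$
The number of unlabelled unrooted trees with $n$ vertices is asymptotic to
$Cn^{-5/2}\rho^{-n}$ for a constant $C>0$.
\end{theorem}

The next lemma comes down to the inequality $\rho>1/3$. Its proof uses the
standard method of marking vertices in P\'olya's equation, as in \cite{rs,dg}.
For rooted trees the corresponding mean values are studied in \cite{ggls}, in
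the language of protected vertices.

\begin{lemma}\label{lem:random}
The numbers $k$ and $s$ of internal vertices and support vertices of a random
tree a.a.s.\ satisfy $k\le 2s$.
\end{lemma}

\begin{proof}
Give a vertex of a rooted tree the charge $0$ if it has no children, $-1$ if
it has a childless child, and $+1$ otherwise. Let $\xi(\tau)$ be the total
charge of $\tau$. A tree rooted at an internal vertex has $\xi=k-2s$. Define
the weight
$$
w(\tau)=x^{|\tau|}u^{\xi(\tau)}.
$$
It suffices to find $x>\rho$ and $u>1$ with $\sum_\tau w(\tau)\le1$. For then
at most $x^{-n}$ trees with $n$ vertices have $k>2s$, and by Theorem
\ref{thm:otter} this is an exponentially small proportion.

We work with $(x,u)$ close to $(\rho,1)$, where $|w(\tau)|\le2^{-|\tau|}$.
Since $R(1/4)<\infty$, the series
$G(x,u)=\sum_{i\ge2}\sum_\tau w(\tau)^i/i$ converges uniformly in a complex
neighborhood of this point and is analytic there.

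Let $W_j$ be the total weight of the rooted trees of height at most $j$, and
suppose that $W_j\le1$. With weights extended multiplicatively, the finite
multisets of such trees have total weight
$$
M=\prod_{\mathrm{height}(\tau)\le j}\frac1{1-w(\tau)}\le e^{1+G(x,u)}.
$$
Join such a multiset to a new root. The root has charge $0$ for the empty
multiset. It has charge $-1$ for the multisets containing the one--vertex
tree, whose total weight is $xM$, and charge $+1$ for the rest. Therefore
$$
W_{j+1}=x\Bigl(1+\frac{xM}{u}+u(M-xM-1)\Bigr)\le\Phi(x,u),
$$
where
$$
\Phi(x,u)=x(1-u)+x\Bigl(\frac xu+u(1-x)\Bigr)e^{1+G(x,u)}.
$$
As $W_0=x\le 1$, induction gives $\sum_\tau w(\tau)\le1$ whenever
$\Phi(x,u)\le1$.

By Theorem \ref{thm:otter} we have $\Phi(\rho,1)=\rho e^{1+G(\rho,1)}=1$, and
hence
$$
\frac{\partial\Phi}{\partial u}(\rho,1)
=1-3\rho+\sum_{i\ge2}\sum_\tau\xi(\tau)\rho^{i|\tau|}.
$$
No inner sum is positive. Indeed, the one--vertex tree has $\xi=0$. Every
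other rooted tree has a vertex of charge $0$ and one of charge $-1$, so
$\xi(\tau)\le|\tau|-3$. For $n\ge4$ and $i\ge2$ we have
$(n-3)\rho^{i(n-2)}\le(n-3)\rho^{2n-4}\le\rho^n$. Thus
$$
\sum_\tau\xi(\tau)\rho^{i|\tau|}
\le\rho^{2i}\Bigl(-1+\sum_{|\tau|\ge4}\rho^{|\tau|}\Bigr)\le0.
$$
The derivative is therefore at most $1-3\rho<0$. So $\Phi(\rho,u)<1$ for some
$u$ slightly larger than $1$, and by continuity $\Phi(x,u)<1$ for some $x$
slightly larger than $\rho$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:random}, a random tree with $m$ edges a.a.s.\ satisfies the
hypothesis of Lemma \ref{lem:map}. By Lemma \ref{lem:lift}, it then decomposes
$K_{2m+1}(r)$ for all $r\ge2$.
\end{proof}

Corollary \ref{cor:matching} is the case $r=2$ of Theorem \ref{thm:main}.

\begin{proof}[\bf Proof of Corollary \ref{cor:odd}]
By Lemma \ref{lem:random} we may assume that the given tree has $k\le2s$.
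Delete a leaf, call its neighbor $z$, and let $T$ be the remaining tree. No
internal vertex is created and at most one support vertex is lost, so Lemma
\ref{lem:map} applies to $T$. Take the decomposition \eqref{eq:copies} of
$K_p(r)$ into copies of $T$.

Each vertex $(v,i)$ is the image of $z$ in exactly $r$ copies. The only other
vertex of $\{v\}\times\Z_r$ which these copies can contain is $(v,i+\delta)$,
where $\delta=-1$ if $z\in L$ and $\delta=1$ otherwise. Add $q$ new vertices,
and assign to $(v,i)$ the $r$ edges which join it to the new vertices and to
$$
(v,i-\delta j),\qquad 1\le j\le (r-1)/2.
$$
None of these edges ends at $(v,i+\delta)$. So, by giving one of them to each
of the $r$ copies, we restore the deleted leaf in all of them. Since $r$ is
odd, every edge inside a part of $K_p(r)$ is assigned exactly once, as is
every edge between $K_p(r)$ and a new vertex. The only pairs left uncovered
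are those among the $q$ new vertices.
\end{proof}

\end{document}
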